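\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\title[]{Monotonicity of intersection numbers in fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once normalized, the intersection numbers of $\psi$-classes on the moduli spaces of curves, with or without Norbury's $\Theta$-class, cluster around $1/\pi$ in large genus. Numerical data suggest that the numbers of a given genus are nevertheless rigidly ordered. Guo, Norbury, Yang and Zagier conjectured that the Br\'ezin--Gross--Witten numbers increase strictly along a lexicographic order on partitions. Guo, Yang and Zagier conjectured that Witten's numbers with positive indices lie between the values at $(3g-2)$ and at $(2,\dotsc,2)$. Here we prove both conjectures in every genus. We write the KdV hierarchy in terms of hook derivatives and use the lowest Virasoro constraints to deal with the derivatives in the first time. This expresses the difference of two neighboring numbers through numbers of smaller genus, in a form whose sign can be decided by elementary estimates.
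\end{abstract}

\maketitle

\section{Introduction}
Let $\Mbar_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points, and let $\psi_1,\dotsc,\psi_n$ be its cotangent classes. To a list $\bd=(d_1,\dotsc,d_n)$ of non-negative integers one attaches the two numbers
\begin{equation*}
\langle\tau_\bd\rangle=\int_{\Mbar_{g,n}}\psi_1^{d_1}\dotsm\psi_n^{d_n},\qquad
\langle\tau_\bd\rangle^\Theta=\int_{\Mbar_{g,n}}\Theta_{g,n}\,\psi_1^{d_1}\dotsm\psi_n^{d_n},
\end{equation*}
where $\Theta_{g,n}$ is Norbury's class \cite{Nor}. The genus is determined by $\sum_i d_i=3g-3+n$ in the first case and by $\sum_i d_i=g-1$ in the second. These are \emph{Witten's numbers} and the \emph{Br\'ezin--Gross--Witten (BGW) numbers}. They are the building blocks of Weil--Petersson volumes, of their super analogues, and of Masur--Veech volumes.

Their size in large genus is well understood. An asymptotic formula conjectured in \cite{DGZZ} was proved by Aggarwal \cite{Agg}, refined in \cite{EGGGL}, and made uniform in the number of points in \cite{GNYZ,GYZ}. The uniform theorem for BGW numbers has since been used to find the leading constant of super Weil--Petersson volumes \cite{HLX}. Much less is known about exact inequalities between numbers of the same genus, which are the subject of this article.

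\subsection*{The KdV hierarchy} Both families are Taylor coefficients of a series
\begin{equation*}
F(t_0,t_1,\dotsc)=\sum_{n\geq1}\frac1{n!}\sum_{d_1,\dotsc,d_n\geq0}\langle\tau_\bd\rangle\, t_{d_1}\dotsm t_{d_n}
\end{equation*}
(with $\langle\tau_\bd\rangle^\Theta$ in the BGW case) such that $e^F$ is a tau function of the KdV hierarchy. For Witten's numbers this is the Witten--Kontsevich theorem \cite{Wit,Kon}. For the BGW numbers it was conjectured in \cite{Nor} and proved in \cite{CGG}. In particular $u=\partial_{t_0}^2F$ solves
\begin{equation*}
\partial_{t_1}u=u\,\partial_{t_0}u+\tfrac1{12}\partial_{t_0}^3u.
\end{equation*}
In addition, each of the two tau functions satisfies a set of Virasoro constraints \cite{DVV,DoN}.

\subsection*{Two conjectures} Following \cite{GNYZ,GYZ}, set
\begin{equation}\label{eq:norm}
B(\bd)=\frac{2^{2g-1}\prod_i(2d_i+1)!!}{(2g-3+n)!}\,\langle\tau_\bd\rangle^\Theta,\qquad
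C(\bd)=\frac{2^{2g}\prod_i(2d_i+1)!!}{3^{2g-2+n}\,(2g-3+n)!}\,\langle\tau_\bd\rangle.
\end{equation}
(Both are called $C$ in those references.) Entries $0$ can be deleted from $B(\bd)$, and entries $1$ from $C(\bd)$, without changing the value. The main theorems of \cite{GNYZ} and \cite{GYZ} say that $B(\bd)$ and $C(\bd)$ are $1/\pi+O(1/g)$, uniformly over lists with positive entries.

The BGW numbers of genus $g$ are thus indexed by the partitions of $g-1$. Write partitions in non-decreasing order, and set $\bd\prec\bd'$ if $\bd$ has fewer parts than $\bd'$, or if it has as many parts and is lexicographically smaller. For $g=7$ this order reads
\begin{multline*}
(6)\prec(1,5)\prec(2,4)\prec(3,3)\prec(1,1,4)\prec(1,2,3)\prec(2,2,2)\\
\prec(1,1,1,3)\prec(1,1,2,2)\prec(1,1,1,1,2)\prec(1^6).
\end{multline*}
The \emph{monotonicity conjecture} of Guo, Norbury, Yang and Zagier \cite{GNYZ} states that $B$ is strictly increasing along this order. It contains two weaker conjectures of the same authors, namely that $B$ increases with the number of parts, and that $B(g-1)\leq B(\bd)\leq B(1^{g-1})$.

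For Witten's numbers, the lexicographic monotonicity and the monotonicity in the number of parts both fail \cite[Section~1]{GYZ}. What survives numerically is the \emph{nesting conjecture} of Guo, Yang and Zagier \cite[Conjecture~1]{GYZ}: for $g\geq2$ and $d_1,\dotsc,d_n\geq1$,
\begin{equation}\label{eq:nest}
C(3g-2)\leq C(\bd)\leq C(2^{3g-3}).
\end{equation}

\subsection*{Main results} We prove both conjectures.

\begin{thm}\label{thm:BGW}
Let $g\geq2$ and let $\bd\prec\bd'$ be partitions of $g-1$. Then $B(\bd)<B(\bd')$.
\end{thm}

For Witten's numbers we prove more than \eqref{eq:nest}: splitting an entry $2$ off any larger entry increases $C$.

\begin{thm}\label{thm:Witten}
Let $d\geq2$, and let $\bd$ be a possibly empty list with entries at least $2$ such that $(d+1,\bd)$ has an integer genus. Then
\begin{equation}\label{eq:split}
C(d+1,\bd)<C(2,d,\bd).
\end{equation}
Consequently, every list $\bd$ of genus $g\geq2$ with positive entries satisfies
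\begin{equation}\label{eq:nest2}
C(3g-2)\leq C(\bd)\leq C(2^{3g-3})<\frac1\pi\,\frac{9g}{9g+2}.
\end{equation}
\end{thm}

The last bound is sharp to first order, because $\pi C(2^{3g-3})=1-\frac2{9g}+O(g^{-2})$ by \cite{GYZ}.

The method comes from a recent article of Bonzom \cite{Bon} on bipartite maps. There the KP hierarchy is used in the form given by Dubrovin and Natanzon \cite{DN}, which expresses every derivative of $F$ through \emph{hook} derivatives, that is, derivatives in which all indices but one are equal to $1$. A Virasoro constraint then turns derivatives in the first time into multiplications by the size, and a closed recurrence results. We run the same two steps for KdV, but we apply them to differences of two-index derivatives. Most terms cancel before any estimate is made, and we are left with formulas for the change in $B$ or $C$ when one unit is moved from one entry to another.

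\subsection*{Comparison with \cite{GNYZ,GYZ}} The proofs of the uniform asymptotics in these two articles rest on the full Virasoro recursion, which writes one number as an average of many others plus quadratic terms. This also gives the lower half of each nesting inequality. We quote the lower half of \eqref{eq:nest} from \cite[Lemma~2]{GYZ}. To our knowledge the upper half of \eqref{eq:nest} was only known from computations in genus at most $13$, and Theorem~\ref{thm:BGW} was open as well. Asymptotic expansions in $1/g$ cannot give Theorem~\ref{thm:BGW}, since consecutive values of $B$ may differ by an amount that is exponentially small in $g$. The only numerical data that we import are Witten's numbers of genus $2$ and $3$.

The KdV identities of Section~\ref{sec:KdV} are known \cite{GD,BDY}. Combining KdV with the lowest constraints to compute intersection numbers is also an established technique, see for instance \cite{LX,Zog} for Witten's numbers and \cite{BR,DYZ} for the BGW numbers. For lists with two entries, the relations of Section~\ref{sec:numbers} amount to the two-point formulas of \cite{BDY,Zog,BR,DYZ}. Our contribution is to use them for arbitrary lists and to determine their signs.

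\subsection*{Plan} Section~\ref{sec:KdV} recalls the hook form of the KdV hierarchy. In Section~\ref{sec:numbers} we add the Virasoro constraints and derive the exchange relations. Theorem~\ref{thm:BGW} is proved in Section~\ref{sec:BGW} and Theorem~\ref{thm:Witten} in Section~\ref{sec:Witten}.

\section{Hook expressions and the KdV hierarchy}\label{sec:KdV}
From now on we replace each index $d$ with the odd integer $m=2d+1$. A \emph{list} is a finite list $\bfm=(m_1,\dotsc,m_n)$ of odd positive integers, and $|\bfm|$ is the sum of its entries. We write
\begin{equation*}
F_{\bfm}=\prod_{i=1}^n\Bigl(m_i!!\,\frac{\partial}{\partial t_{(m_i-1)/2}}\Bigr)F.
\end{equation*}
A sum over $I\sqcup J=R$ runs over all ways of distributing the entries of $R$, regarded as labeled, between two lists $I$ and $J$. A prime denotes $\partial/\partial t_0$. The hook derivatives of $F$ are the series
\begin{equation*}
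P_a=F_{1,a}\qquad(a=1,3,5,\dotsc)
\end{equation*}
together with $P_a',P_a'',\dotsc$ In particular $u=P_1$. We also set
\begin{equation*}
Q_a=\tfrac12P_a''+2uP_a-P_{a+2}.
\end{equation*}

\begin{prop}[Gelfand--Dickey \cite{GD}, Bertola--Dubrovin--Yang \cite{BDY}]\label{prop:hook}
Let $e^F$ be a KdV tau function. For all odd $a,b\geq1$,
\begin{gather}
P_{a+2}'=\tfrac14P_a'''+2uP_a'+u'P_a,\label{eq:Lenard}\\
F_{a+4,b}-2F_{a+2,b+2}+F_{a,b+4}=\tfrac12P_a'P_b'-Q_aP_b-P_aQ_b.\label{eq:second}
\end{gather}
\end{prop}

\begin{proof}
Equation \eqref{eq:Lenard} is the Gelfand--Dickey recursion, which is the form of the hierarchy used in \cite{Wit}. For \eqref{eq:second}, set
\begin{equation*}
\cP(\lambda)=1+\sum_aP_a\lambda^{-(a+1)/2},\qquad
M(\lambda)=\frac12\begin{pmatrix}-\cP'&-2\cP\\ \cP''-2(\lambda-2u)\cP&\cP'\end{pmatrix}.
\end{equation*}
The two-point formula of \cite{BDY} (see also \cite{DYZ}) states that
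\begin{equation*}
(\lambda-\mu)^2\sum_{a,b}F_{a,b}\,\lambda^{-(a+1)/2}\mu^{-(b+1)/2}=\operatorname{tr}M(\lambda)M(\mu)-\lambda-\mu.
\end{equation*}
The trace equals
\begin{equation*}
(\lambda+\mu-4u)\cP(\lambda)\cP(\mu)-\tfrac12\bigl(\cP''(\lambda)\cP(\mu)-\cP'(\lambda)\cP'(\mu)+\cP(\lambda)\cP''(\mu)\bigr).
\end{equation*}
Extracting the coefficient of $\lambda^{-(a+1)/2}\mu^{-(b+1)/2}$ gives \eqref{eq:second}.
\end{proof}

The following hook expression is the one we need for Witten's numbers.

\begin{cor}\label{cor:hook}
For every odd $m\geq5$,
\begin{equation}\label{eq:first}
F_{5,m}-F_{3,m+2}=\sum_{\substack{a,b\geq3\text{ odd}\\ a+b=m+1}}\bigl(Q_aP_b-\tfrac14P_a'P_b'\bigr).
\end{equation}
\end{cor}

\begin{proof}
Sum \eqref{eq:second} over the same pairs $(a,b)$. The left side telescopes to $2F_{3,m+2}-2F_{5,m}$. On the right side, $Q_aP_b$ and $P_aQ_b$ have the same sum.
\end{proof}

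\section{Intersection numbers}\label{sec:numbers}
Square brackets indicate odd indices: $B[\bfm]=B(\bd)$ and $C[\bfm]=C(\bd)$ when $m_i=2d_i+1$. For a list with $n$ entries and genus $g$ we put $X=2g-2+n$. Then \eqref{eq:norm} reads
\begin{align}
F_\bfm(0)&=2^{1-2g}(X-1)!\,B[\bfm],& X&=|\bfm|&&\text{(BGW case)},\label{eq:FB}\\
F_\bfm(0)&=4^{-g}3^X(X-1)!\,C[\bfm],& X&=|\bfm|/3&&\text{(Witten's case)}.\label{eq:FC}
\end{align}
In Witten's case all $F_\bfm(0)$ are non-negative, and they vanish unless $3$ divides $|\bfm|$.

\subsection{Virasoro constraints} Only the lowest constraints are needed. In the BGW case this is the homogeneity relation $F_{1,\bfm}(0)=|\bfm|F_\bfm(0)$. In Witten's case they are the dilaton and string equations. In our normalization they take the following form.

\begin{thm}[Virasoro constraints \cite{Wit,DVV,DoN}]\label{thm:Vir}
One has $B[1]=\frac14$, and $B[1,\bfm]=B[\bfm]$ for every non-empty list $\bfm$. One has $C[1,1,1]=\frac13$ and $C[3]=\frac16$. Whenever the list on the left has $X\geq2$,
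\begin{equation}\label{eq:string}
C[3,\bfm]=C[\bfm],\qquad
C[1,\bfm]=\sum_{i:\,m_i\geq3}\frac{m_i}{3(X-1)}\,C[m_1,\dotsc,m_i-2,\dotsc,m_n].
\end{equation}
\end{thm}

In the BGW case we give the empty list the genus $1$ and the value $B[\emptyset]=\frac14$. With this convention, for every list $\bfm$ and every $j\geq1$,
\begin{equation}\label{eq:ones}
F_{1^j,\bfm}(0)=2^{1-2g}\,(|\bfm|+j-1)!\,B[\bfm].
\end{equation}

\subsection{Strategy} We differentiate the identities of Section~\ref{sec:KdV} along a list $R$ and evaluate them at $0$. Each product of hooks becomes a sum over $I\sqcup J=R$ of products of two numbers of smaller genus, weighted by factorials.

In the BGW case, \eqref{eq:ones} removes all derivatives in $t_0$ exactly. In Witten's case, at most three entries $1$ occur in each factor, and the string equation bounds their effect. In both cases the factors lie in a narrow interval. The sign of the sum is then governed by the factorial weights, which favor the most unbalanced distributions of $R$.

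\subsection{Exchange relations} We begin with the BGW numbers. For odd $a,b\geq1$ and a list $R$, let
\begin{equation*}
G(a,b,R)=B[a+2,b,R]-B[a,b+2,R].
\end{equation*}

\begin{prop}\label{prop:exB}
With $x=a+|I|$ and $y=|J|$,
\begin{equation}\label{eq:raise}
B[a+2,R]=B[a,R]+2\sum_{I\sqcup J=R}\frac{x!\,(y+1)!\,(2x+y+4)}{(x+y+3)!}\,B[a,I]\,B[J].
\end{equation}
With $x=a+|I|$ and $y=b+|J|$,
\begin{equation}\label{eq:exchange}
G(a,b,R)=2\sum_{I\sqcup J=R}\frac{(y-x)\,x!\,y!}{(x+y+2)!}\,B[a,I]\,B[b,J].
\end{equation}
\end{prop}

\begin{proof}
Differentiating \eqref{eq:Lenard} along $R$ gives
\begin{equation*}
F_{1,1,a+2,R}=\tfrac14F_{1^4,a,R}+\sum_{I\sqcup J=R}\bigl(2F_{1,1,a,I}F_{1,1,J}+F_{1,a,I}F_{1,1,1,J}\bigr).
\end{equation*}
If $(a+2,R)$ has genus $g$, then $(a,R)$ has genus $g-1$, and the genera of $(a,I)$ and $J$ add up to $g$. Evaluate at $0$ using \eqref{eq:ones} and divide by $2^{1-2g}(x+y+3)!$. Since
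\[
2(x+1)!(y+1)!+x!(y+2)!=x!(y+1)!(2x+y+4),
\]
this is \eqref{eq:raise}.

Now use \eqref{eq:raise} to expand $B[a+2,b,R]$ in its first entry and $B[a,b+2,R]$ in its second. Both expansions start with $B[a,b,R]$. The terms in which $a$ and $b$ lie in the same factor are also identical. In the difference, the coefficient of $B[a,I]B[b,J]$ is therefore
\begin{equation*}
\frac{2\,x!\,y!}{(x+y+3)!}\bigl((y+1)(2x+y+4)-(x+1)(2y+x+4)\bigr),
\end{equation*}
and the bracket equals $(y-x)(x+y+3)$.
\end{proof}

We turn to Witten's numbers. Fix an odd $m\geq5$ and a list $R$ with entries at least $5$, such that $3$ divides $5+m+|R|$. Let $g$ and $X$ refer to the list $(5,m,R)$.

\begin{defi}
A \emph{cut} $(a,I\,|\,b,J)$ consists of odd integers $a,b\geq3$ with $a+b=m+1$ and a distribution $I\sqcup J=R$.
\begin{itemize}
\item It is \emph{positive} if $a+|I|\equiv0 \pmod 3$. Its two \emph{sides} are then $(1,1,1,a,I)$ and $(1,b,J)$.
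\item It is \emph{negative} if $a+|I|\equiv1\pmod 3$. Its two sides are then $(1,1,a,I)$ and $(1,1,b,J)$.
\end{itemize}
We write $(g_1,X_1)$ and $(g_2,X_2)$ for the values of $(g,X)$ on the two sides. For a positive cut we set
\begin{equation*}
q(a,I)=2\,C[1,1,1,a,I]-C[1,a+2,I].
\end{equation*}
\end{defi}

Counting the entries and their sum gives $X_1+X_2=X$ and $g_1+g_2=g-1$. Since $a,b\geq3$ and the entries of $R$ are at least $5$, every side has genus at least $1$, except for the side $(1,1,1,3)$, which has genus $0$. For a positive cut, the list $(1,a+2,I)$ has $X=X_1$ and genus $g_1+1\leq g-1$.

\begin{prop}\label{prop:exC}
One has
\begin{multline}\label{eq:exC}
(X-1)!\,\bigl(C[5,m,R]-C[m+2,R]\bigr)\geq\sum_{\text{positive cuts}}(X_1-1)!\,(X_2-1)!\;q(a,I)\,C[1,b,J]\\
-\sum_{\text{negative cuts}}(X_1-1)!\,(X_2-1)!\;C[1,1,a,I]\,C[1,1,b,J].
\end{multline}
\end{prop}

\begin{proof}
Differentiate \eqref{eq:first} along $R$ and evaluate at $0$. The terms coming from the summand $2uP_a$ of $Q_a$ are non-negative, so dropping them gives
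\begin{multline*}
F_{5,m,R}(0)-F_{3,m+2,R}(0)\geq\sum_{\text{cuts}}\Bigl(\bigl(\tfrac12F_{1,1,1,a,I}(0)-F_{1,a+2,I}(0)\bigr)F_{1,b,J}(0)\\
-\tfrac14F_{1,1,a,I}(0)F_{1,1,b,J}(0)\Bigr).
\end{multline*}
The first product vanishes unless the cut is positive, and the second unless it is negative. For a positive cut, \eqref{eq:FC} gives
\begin{equation*}
\tfrac12F_{1,1,1,a,I}(0)-F_{1,a+2,I}(0)=\tfrac14\,4^{-g_1}3^{X_1}(X_1-1)!\,q(a,I).
\end{equation*}
Divide by $4^{-g}3^X$, and use $g_1+g_2=g-1$ and $C[3,m+2,R]=C[m+2,R]$.
\end{proof}

\subsection{Examples} Equation \eqref{eq:raise} gives $B[3]=\frac9{32}$ and $B[5]=\frac{75}{256}$. Then \eqref{eq:exchange} gives $B[3,3]-B[5]=G(1,3,\emptyset)=\frac3{1280}$, hence $B[3,3]=\frac{189}{640}$.

In Witten's case, Theorem~\ref{thm:Vir} gives
\begin{equation}\label{eq:genus1}
C[1,5]=\tfrac5{18},\qquad C[1,1,7]=\tfrac{35}{108},\qquad C[1,1,5,5]=\tfrac{25}{81},\qquad q(3,\emptyset)=\tfrac23-\tfrac5{18}=\tfrac7{18}.
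\end{equation}
When $R$ is empty, \eqref{eq:exC} is an equality because $u(0)=0$. For $m=13$ it reads
\begin{equation*}
120\,\bigl(C[5,13]-C[15]\bigr)=6\cdot\tfrac7{18}\cdot\tfrac{385}{1296}+6\cdot\tfrac{455}{1296}\cdot\tfrac5{18}-4\bigl(\tfrac{35}{108}\bigr)^2.
\end{equation*}
Thus $C[5,13]-C[15]=\frac{1001}{139968}$, in agreement with the table in Section~\ref{sec:low}.

\section{Monotonicity of the BGW numbers}\label{sec:BGW}
\subsection{Uniform bounds}

\begin{lemma}\label{lem:bounds}
The number $B[\bfm]$ is strictly increasing in each entry, and $\frac14\leq B[\bfm]<\frac1\pi$. Moreover $\pi B[2g-1]>\frac{2g}{2g+1}$ for all $g\geq1$.
\end{lemma}

\begin{proof}
In genus $1$ all values equal $\frac14$. The right side of \eqref{eq:raise} involves only numbers of smaller genus, with positive coefficients. So all values are positive and increase with each entry, which gives the lower bound $\frac14$.

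For $R=\emptyset$, \eqref{eq:raise} reads $B[2g+1]=\frac{(2g+1)^2}{4g(g+1)}B[2g-1]$. Hence
\[
B[2g-1]=g\binom{2g}{g}^2 16^{-g},
\]
which tends to $1/\pi$ by Wallis's formula. The sequence $\frac{2g+1}{2g}B[2g-1]$ has successive ratios $\frac{(2g+1)(2g+3)}{(2g+2)^2}<1$. It thus decreases to $1/\pi$, which is the last claim.

For the upper bound, fix $R$ and let $a\to\infty$. All coefficients in the sum in \eqref{eq:raise} are $O(a^{-2})$, and $B[a,I]\leq B[a,R]$. Therefore $B[a+2,R]\leq(1+O(a^{-2}))B[a,R]$, and $B[a,R]$ increases to a finite limit $\beta(R)$. Next fix $a$ and $R$ in \eqref{eq:exchange} and let $b\to\infty$. All coefficients tend to $0$, so $\beta(a+2,R)=\beta(a,R)$. We can thus lower every entry of $R$ to $1$ without changing $\beta$, and $\beta(R)=\beta(\emptyset)=1/\pi$.
\end{proof}

\subsection{Balancing two entries}

\begin{prop}\label{prop:Schur}
If $a<b$, then $G(a,b,R)>0$ for every list $R$.
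\end{prop}

\begin{proof}
We use induction on the genus of $(a+2,b,R)$. Suppose that the statement holds in some genus $h$. Moving weight repeatedly to a largest entry turns any list of genus $h$ into $(1,\dotsc,1,2h-1)$, and each move decreases $B$. By Lemma~\ref{lem:bounds} we get
\begin{equation}\label{eq:lowerB}
\pi B[\bfm]\geq\pi B[2h-1]>\frac{2h}{2h+1}\qquad\text{for all $\bfm$ of genus $h$.}
\end{equation}
This also holds for $h=1$. We may therefore use \eqref{eq:lowerB} in all genera smaller than that of $(a+2,b,R)$. By Theorem~\ref{thm:Vir} we may also assume that $R$ has no entry $1$.

Let $N=a+b+|R|$ and $\omega(x)=(N-2x)\,x!\,(N-x)!$, so that $\omega(N-x)=-\omega(x)$. Adding \eqref{eq:exchange} to its copy with $I$ and $J$ exchanged gives $(N+2)!\,G(a,b,R)=\sum_{I\sqcup J=R}T(I,J)$, where
\begin{equation*}
T(I,J)=\omega(a+|I|)\,B[a,I]\,B[b,J]-\omega(b+|I|)\,B[b,I]\,B[a,J]
\end{equation*}
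is symmetric in $I$ and $J$. We show that $T(I,J)>0$, assuming as we may that $|I|\leq|J|$.

Then $a+|I|<N/2$, so the first term is positive. If $b+|I|\geq N/2$ we are done. Otherwise let $c\in\{a,a+2,\dotsc,b-2\}$ and $x=c+|I|$. We have $N\geq2x+5$, hence
\begin{equation*}
\frac{\omega(x)}{\omega(x+2)}=\frac{N-2x}{N-2x-4}\cdot\frac{N-x}{x+2}\cdot\frac{N-x-1}{x+1}>1+\frac3{x+1}.
\end{equation*}
Since $I$ has no entry $1$, the genus $h$ of $(c,I)$ is at least $(x+2)/3$. By Lemma~\ref{lem:bounds} and \eqref{eq:lowerB},
\begin{equation*}
\frac{B[c+2,I]}{B[c,I]}<1+\frac1{2h}<1+\frac3{x+1}.
\end{equation*}
Multiplying over $c$ gives $\omega(a+|I|)B[a,I]>\omega(b+|I|)B[b,I]$. As $B[b,J]>B[a,J]$, it follows that $T(I,J)>0$.
\end{proof}

\subsection{The lexicographic order} Consecutive partitions for $\prec$ need not be comparable through balancing moves. We will have to weigh one move at a small entry against many moves at larger entries. This is done with an integral form of \eqref{eq:exchange}. For a list $R$, let $\Pi_R(z)=\prod_{m\in R}(1+z^m)$. Put
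\begin{equation*}
\rho=\frac{9\pi^2}{128}=0.69\dotso>\frac23.
\end{equation*}

\begin{lemma}\label{lem:integral}
Let $X=a+b+2+|R|$ and $b\geq3$. Then
\begin{equation*}
\int_0^1\frac{(1-z^2)(\rho z^a-z^b)\,\Pi_R(z)}{(1+z)^{X+2}}\,dz\;\leq\;\frac{\pi^2}2\,G(a,b,R)\;\leq\;\int_0^1\frac{(1-z^2)\,z^a\,\Pi_R(z)}{(1+z)^{X+2}}\,dz.
\end{equation*}
\end{lemma}

\begin{proof}
For $0\leq x\leq X$, the beta integral gives
\begin{equation}\label{eq:beta}
\int_0^\infty\frac{z^x\,dz}{(1+z)^{X+2}}=\frac{x!\,(X-x)!}{(X+1)!}.
\end{equation}
If $x+y+2=X$, then $(y+1)(y+2)-(x+1)(x+2)=(y-x)(X+1)$. Hence
\begin{equation*}
\frac{(y-x)\,x!\,y!}{X!}=\int_0^\infty\frac{(1-z^2)z^x}{(1+z)^{X+2}}\,dz=\int_0^1\frac{(1-z^2)(z^x-z^y)}{(1+z)^{X+2}}\,dz,
\end{equation*}
where we substituted $z\mapsto1/z$ on $(1,\infty)$. Insert this into \eqref{eq:exchange}. We have $\sum_{I\sqcup J=R}z^{|I|}=\sum_{I\sqcup J=R}z^{|J|}=\Pi_R(z)$. Moreover, Lemma~\ref{lem:bounds} gives $\frac14\cdot\frac9{32}\leq B[a,I]B[b,J]<\pi^{-2}$. Both bounds follow.
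\end{proof}

\begin{lemma}\label{lem:phi}
Let $k\geq3$ and $p\geq1$ be integers, and let $\phi(z)=\rho(1-z^2)z^{k-2}-p\,z^k(1+z^k)^p$. For every positive non-increasing function $w$ on $[0,1]$,
\begin{equation*}
\int_0^1\frac{w(z)\,\phi(z)}{(1+z)^{(p+2)k+2}}\,dz>0.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\phi(z)/z^{k-2}$ decreases on $(0,\infty)$ and changes sign at some $z_0\in(0,1)$. Thus $w\phi\geq w(z_0)\phi$ on $[0,1]$, and it is enough to treat $w=1$. As $\phi<0$ on $(1,\infty)$, extending the integral to $(0,\infty)$ can only decrease it. Let $E_x$ be the value of \eqref{eq:beta} for $X=(p+2)k$. We have to show that
\begin{equation}\label{eq:E}
\rho\,(E_{k-2}-E_k)>p\sum_{j=0}^p\binom pjE_{(j+1)k}.
\end{equation}

On the left side,
\begin{equation*}
\frac{E_{k-2}}{E_k}=\frac{((p+1)k+2)((p+1)k+1)}{k(k-1)}>(p+1)^2.
\end{equation*}
So the left side exceeds $\frac23\,p(p+2)E_k$.

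On the right side, the terms $j=0$ and $j=p$ of the sum both equal $E_k$. Let $1\leq j\leq p-1$ and $h=p-j$. Grouping the factors by blocks of $k$,
\begin{equation*}
\frac{E_k}{E_{(j+1)k}}=\prod_{t=k+1}^{(j+1)k}\Bigl(1+\frac{hk}t\Bigr)\geq Y^k,\qquad Y=\prod_{i=1}^j\Bigl(1+\frac h{i+1}\Bigr).
\end{equation*}
We have $Y\geq\frac32$. Also $Y^2\geq\prod_{i=1}^j(1+h/i)=\binom pj$, because $\frac2{i+1}\geq\frac1i$. Since $k\geq3$, this gives $\binom pjE_{(j+1)k}\leq\frac23E_k$. The right side of \eqref{eq:E} is therefore at most
\[
p\bigl(2+\tfrac23(p-1)\bigr)E_k=\tfrac23\,p(p+2)E_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BGW}]
Let $\bfm$ and $\bfm'$ be the non-decreasing odd lists associated with $\bd$ and $\bd'$. Insert entries $1$ at the start of $\bfm$ until the two lists have the same length. They then have the same sum, and $\bfm$ is lexicographically smaller than $\bfm'$.

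Let $A$ be their longest common initial segment, and let $k-2$ be the next entry of $\bfm$, so that $k\geq3$. The entries of $\bfm'$ after $A$ are all at least $k$. There are $p+2$ of them for some $p\geq0$, and their sum is $(p+1)k+K$ for some odd $K\geq k$.

We first reduce to an extreme case with Proposition~\ref{prop:Schur}. Moving weight to the last entry of $\bfm'$ gives
\begin{equation*}
B[\bfm']\geq B[A,k,k^p,K].
\end{equation*}
In $\bfm$, we balance the last $p+1$ entries until any two differ by at most $2$. Their sum is $pk+K+2$, so they are then all at least $k$, and one is at least $k+2$. Hence
\begin{equation*}
B[\bfm]\leq B[A,k-2,s_1+2,s_2,\dotsc,s_{p+1}],\qquad s_i\geq k,\quad\textstyle\sum_is_i=pk+K.
\end{equation*}
It remains to prove that
\begin{equation*}
\delta=B[A,k,k^p,K]-B[A,k-2,s_1+2,s_2,\dotsc,s_{p+1}]
\end{equation*}
is positive. If $p=0$, then $\delta=G(k-2,K,A)>0$. Assume $p\geq1$, and write $\delta=\delta_1-\delta_2$ with
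\begin{align*}
\delta_1&=B[A,k,s_1,\dotsc,s_{p+1}]-B[A,k-2,s_1+2,s_2,\dotsc,s_{p+1}],\\
\delta_2&=B[A,k,s_1,\dotsc,s_{p+1}]-B[A,k,k^p,K].
\end{align*}
All these lists have the same sum $X$. On $[0,1]$, let $d\nu=\Pi_A(z)(1+z)^{-X-2}dz$.

We have $\delta_1=G(k-2,s_1,R)$ with $R=(A,s_2,\dotsc,s_{p+1})$, and $\Pi_A\leq\Pi_R\leq\Pi_A\,(1+z^k)^p$ on $[0,1]$. By Lemma~\ref{lem:integral},
\begin{equation*}
\frac{\pi^2}2\,\delta_1\geq\int_0^1\Bigl(\rho(1-z^2)z^{k-2}-z^{s_1}(1+z^k)^p\Bigr)d\nu.
\end{equation*}

To evaluate $\delta_2$, start from $(A,k,k^p,K)$. For $i=1,\dotsc,p$, raise the $i$-th entry of the block $k^p$ from $k$ to $s_i$ in steps of $2$, taking the weight from the last entry. The steps for a given $i$ contribute $G(a,b,R)$ with $a=k,k+2,\dotsc,s_i-2$. Each time $b\geq k$, and $R$ consists of $A$ and of $p$ entries that are at least $k$. Since $\sum_a(1-z^2)z^a=z^k-z^{s_i}$, Lemma~\ref{lem:integral} gives
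\begin{equation*}
\frac{\pi^2}2\,\delta_2\leq\int_0^1(1+z^k)^p\sum_{i=1}^p(z^k-z^{s_i})\,d\nu\leq\int_0^1(1+z^k)^p\,(pz^k-z^{s_1})\,d\nu.
\end{equation*}

The terms in $z^{s_1}$ cancel in the difference, and we obtain $\frac{\pi^2}2\delta\geq\int_0^1\phi\,d\nu$. This is the integral of Lemma~\ref{lem:phi} with
\begin{equation*}
w(z)=(1+z)^{k-K}\prod_{m\in A}\frac{1+z^m}{(1+z)^m}.
\end{equation*}
The logarithmic derivative of the factor indexed by $m$ is $\frac{m(z^{m-1}-1)}{(1+z)(1+z^m)}\leq0$. So $w$ is non-increasing on $[0,1]$, and $\delta>0$.
\end{proof}

\section{Nesting of Witten's numbers}\label{sec:Witten}
In odd indices, \eqref{eq:split} is the inequality
\begin{equation}\label{eq:goal}
C[m+2,R]<C[5,m,R],
\end{equation}
where $m$ and the entries of $R$ are at least $5$. For $g\geq2$, set $L_g=C(3g-2)$ and $U_g=C(2^{3g-3})$.

Suppose that \eqref{eq:goal} holds in genus $g$. Given a list with entries at least $3$, we can delete the entries $3$ by \eqref{eq:string}, and then apply \eqref{eq:goal} until all entries equal $5$. This gives $C[\bfm]\leq U_g$. The bound $C[\bfm]\geq L_g$ is \cite[Lemma~2]{GYZ}. So it suffices to prove \eqref{eq:goal}, which we do by induction on $g$, and the bound on $U_g$ in \eqref{eq:nest2}.

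\subsection{Low genus and extreme values}\label{sec:low}
The following table lists all numbers of genus $2$ and $3$ whose entries $d_i$ are at least $2$, grouped by their number $n$ of entries \cite[Table~1]{GYZ}.
\begin{equation*}
\begin{array}{|c|l|l|}
\hline
n&3888\,C,\quad g=2&7558272\,C,\quad g=3\\
\hline
1&945&2027025\\
2&1015&2065014,\ 2081079,\ 2091474\\
3&1050&2118690,\ 2120580,\ 2142525\\
4&&2146500,\ 2152500\\
5&&2171250\\
6&&2187500\\
\hline
\end{array}
\end{equation*}
In each column, every value in one row is smaller than every value in the next. Thus \eqref{eq:goal} holds for $g=2$ and $g=3$.

\begin{lemma}\label{lem:LU}
The sequence $L_g$ is increasing, and $L_4>0.2807$. For all $g\geq2$ one has $U_g<\frac1\pi\frac{9g}{9g+2}$.
\end{lemma}

\begin{proof}
The formula $\langle\tau_{3g-2}\rangle=1/(24^gg!)$ gives
\begin{equation*}
\frac{L_{g+1}}{L_g}=\frac{(2g+1)(36g^2-1)}{36g(g+1)(2g-1)}=1+\frac{34g-1}{36g(g+1)(2g-1)}.
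\end{equation*}
In particular $L_4=\frac{2261}{2160}L_3>0.2807$.

The numbers $\langle\tau_2^{3g-3}\rangle$ are governed by the Painlev\'e~I equation \cite{IZ}. Namely, for $g\geq2$,
\begin{equation*}
\langle\tau_2^{3g-3}\rangle=\frac{(3g-3)!\,b_g}{(5g-5)(5g-3)},
\end{equation*}
where $b_1=\frac1{12}$ and $b_{g+1}=\frac{25g^2-1}{12}b_g+\frac12\sum_{h=1}^gb_hb_{g+1-h}$. Keeping only the terms $h=1$ and $h=g$ gives $b_{g+1}\geq\frac{25g^2}{12}b_g$ for $g\geq2$. Hence
\begin{equation*}
\frac{U_{g+1}}{U_g}\geq\frac{g^2-g+\frac29}{g^2-g+\frac4{25}}\cdot\frac{25g^2}{25g^2-4}\geq\Bigl(1+\frac{14}{225g^2}\Bigr)\Bigl(1+\frac4{25g^2}\Bigr)>1+\frac2{9g^2}.
\end{equation*}
It follows that $(1+\frac2{9g})U_g$ is strictly increasing. Its limit is $1/\pi$ by \cite[Theorem~1]{GYZ}.
\end{proof}

\subsection{Bounds on the hooks} Let $\cC_r(h)$ be the set of values $C[1^r,\bfm]$ of genus $h$, where the entries of $\bfm$ are at least $3$. From now on we fix $g\geq4$ and assume \eqref{eq:goal} in all smaller genera. In particular $\cC_0(h)\subset[L_h,U_h]$ for $2\leq h\leq g-1$.

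\begin{lemma}\label{lem:hooks}
Let $1\leq h\leq g-1$.
\begin{enumerate}
\item All elements of $\cC_1(h)$ are at most $0.331$. If $h\geq3$, they are at least $0.2807$.
\item All elements of $\cC_2(h)$ and $\cC_3(h)$ lie in $[0.2807,\,0.35]$.
\end{enumerate}
Consequently $q(a,I)\geq0.23$ for every positive cut.
\end{lemma}

\begin{proof}
Let $r\in\{1,2,3\}$. After deleting the entries $3$, we may assume that the entries of $\bfm$ are at least $5$. There are then between $1$ and $3h-3+r$ of them, so that
\begin{equation*}
2h-1+r\leq X\leq5h-5+2r.
\end{equation*}
Since $|\bfm|=3X-r$, the string equation \eqref{eq:string} shows that $C[1^r,\bfm]$ is $\frac{3X-r}{3X-3}$ times a convex combination of elements of $\cC_{r-1}(h)$. This factor lies in
\begin{equation*}
\Bigl[\frac{15h-10}{15h-12},\frac{6h-1}{6h-3}\Bigr]\ \text{ for } r=1,\qquad\Bigl[\frac{15h-5}{15h-6},\frac{6h+1}{6h}\Bigr]\ \text{ for } r=2.
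\end{equation*}
It equals $1$ for $r=3$, so the claim on $\cC_3(h)$ follows from the one on $\cC_2(h)$.

For $h=1$, \eqref{eq:genus1} gives $\cC_1(1)=\{\frac5{18}\}$ and $\cC_2(1)=\{\frac{35}{108},\frac{25}{81}\}$, which satisfy the claims.

For $h=2$, we have $L_2=\frac{35}{144}$ and $U_2=\frac{175}{648}$. An element of $\cC_1(2)$ is either $C[1,11]=\frac{385}{1296}$, or it has $X\geq5$ and is at most $\frac76U_2$. In both cases it is less than $0.316$. The elements of $\cC_2(2)$ are thus at most $\frac{13}{12}\cdot0.316<0.35$. They are at least $\frac{25}{24}\cdot\frac{10}9L_2>0.281$.

For $h=3$, the table gives $\cC_1(3)\subset[\frac{35}{33}L_3,\frac{17}{15}U_3]\subset[0.284,\,0.329]$.

For $h\geq4$, Lemma~\ref{lem:LU} shows that the elements of $\cC_1(h)$ are at least $0.2807$ and at most $\frac1\pi\cdot\frac{6h-1}{6h-3}\cdot\frac{9h}{9h+2}$. The latter decreases with $h$ and is less than $0.331$ at $h=4$.

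For all $h\geq3$, the elements of $\cC_2(h)$ then lie between $0.2807$ and $\frac{19}{18}\cdot0.331<0.35$.

Finally, consider a positive cut. If $g_1=0$, then $q(a,I)=\frac7{18}$. Otherwise $q(a,I)\geq2\cdot0.2807-0.331>0.23$.
\end{proof}

\subsection{The induction step} Let $(5,m,R)$ have genus $g$. Suppose that $R$ has $\ell$ entries, of which $p$ equal $5$ and $s$ equal $7$. Let $\epsilon=0$ if $m=5$, and $\epsilon=1$ if $m\geq7$. Put $Z=X-3$. Then
\begin{equation}\label{eq:constraints}
Z=\ell+2g-3,\qquad 5p+7s\leq|R|\leq3Z-1,\qquad Z\leq5g-8,
\end{equation}
where the last inequality follows from $5\ell\leq|R|$. We also set
\begin{equation*}
\Sigma_g=\sum_{\substack{g_1,g_2\geq2\\ g_1+g_2=g-1}}\frac{(2g_1)!\,(2g_2)!}{(2g-1)!}.
\end{equation*}

\begin{lemma}\label{lem:estimate}
One has
\begin{equation*}
1000\,(X-1)(X-2)\bigl(C[5,m,R]-C[m+2,R]\bigr)\geq108.8+63.8\,\epsilon-\Lambda-\Omega,
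\end{equation*}
where
\begin{equation*}
\Lambda=\frac{454\,\epsilon-127\,p}{Z}+\frac{1362\,s+(1556+1297\,\epsilon)\,p}{Z(Z-1)},\qquad\Omega=122.5\,(Z+1)(Z+2)\,\Sigma_g.
\end{equation*}
\end{lemma}

\begin{proof}
We divide \eqref{eq:exC} by $Z!$ and use Lemma~\ref{lem:hooks} and \eqref{eq:genus1}.

\emph{Positive cuts.} All of them contribute non-negative terms, and we keep three kinds.
\begin{itemize}
\item The cut with $(a,I)=(3,\emptyset)$ has $X_1=2$ and $g_2=g-1\geq3$. It contributes at least $\frac7{18}\cdot0.28$.
\item If $\epsilon=1$, the cut with $(b,J)=(5,\emptyset)$ has $X_2=2$. It contributes at least $\frac5{18}\cdot0.23$.
\item There are $p$ cuts with $b=3$ and $J=(5)$, and they have $X_2=3$. Each contributes at least $\frac2Z\cdot\frac5{18}\cdot0.23$.
\end{itemize}
The last two kinds have $g_1=g-2>0$, so all these cuts are distinct. Multiplied by $1000$, their total is at least $108.8+63.8\epsilon+127p/Z$.

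\emph{Negative cuts with a side of genus $1$.} Only one side can have genus $1$, since $g_1+g_2\geq3$. By symmetry we count the cuts with $g_1=1$ twice. If $I$ has $i$ entries, then $X_1=3+i$ and $a+|I|=7+3i$. The possibilities are as follows.
\begin{equation*}
\begin{array}{|c|c|c|c|c|}
\hline
a&I&\text{number of cuts}&(X_1-1)!&C[1,1,a,I]\\
\hline
7&\emptyset&\leq\epsilon&2&35/108\\
3&(7)&s&6&35/108\\
5&(5)&\epsilon p&6&25/81\\
3&(5,5)&p(p-1)/2&24&25/81\\
\hline
\end{array}
\end{equation*}
The other factor is at most $0.35$, so these cuts subtract at most
\begin{equation*}
\frac{0.35}{27}\Bigl(\frac{35\,\epsilon}Z+\frac{105\,s+100\,\epsilon p}{Z(Z-1)}+\frac{200\,p(p-1)}{Z(Z-1)(Z-2)}\Bigr).
\end{equation*}
By \eqref{eq:constraints} we have $p-1\leq\frac35(Z-2)$, so the last fraction is at most $\frac{120p}{Z(Z-1)}$. Multiplying by $1000$ and rounding up gives the remaining terms of $\Lambda$.

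\emph{Negative cuts with $g_1,g_2\geq2$.} Such a cut is determined by $g_1$ and $I$. If $I$ has $i$ entries, then $X_1-1=2g_1+i$ and $X_2-1=2g_2+\ell-i$. The Chu--Vandermonde identity gives
\begin{equation*}
\sum_{i=0}^\ell\binom\ell i(2g_1+i)!\,(2g_2+\ell-i)!=\frac{(2g_1)!\,(2g_2)!}{(2g-1)!}\,(X-1)!.
\end{equation*}
These cuts therefore subtract at most $0.35^2\,(Z+1)(Z+2)\Sigma_g=\Omega/1000$.
\end{proof}

\begin{lemma}\label{lem:Omega}
If $g=4$, then $\Omega=0$. If $g\geq5$, then $\Omega\leq66.5$, and $\Omega<46.7$ when $Z\leq14$.
\end{lemma}

\begin{proof}
We have $\Sigma_4=0$ and $\Sigma_5=\frac1{630}$. For $g\geq6$, the sum has $g-4$ terms, each at most $4!\,(2g-6)!/(2g-1)!$. Moreover $(2g-1)(2g-4)(2g-5)\geq308(g-4)$, as one sees by expanding in powers of $g-6$. Hence
\begin{equation*}
\Sigma_g\leq\frac{24}{308\,(2g-2)(2g-3)}<\frac1{630}\qquad(g\geq6).
\end{equation*}
For $Z\leq14$ and $g\geq5$ we get $\Omega\leq122.5\cdot\frac{240}{630}<46.7$.

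For general $Z$, \eqref{eq:constraints} gives $(Z+1)(Z+2)\leq(5g-7)(5g-6)$. If $g=5$, then $\Omega\leq122.5\cdot\frac{342}{630}=66.5$. If $g\geq6$, we use $(5g-7)(5g-6)\leq\frac{25}4(2g-2)(2g-3)$ and find $\Omega\leq122.5\cdot\frac{150}{308}<60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Witten}]
By Lemma~\ref{lem:estimate}, it suffices to show that $\Lambda+\Omega<108.8$ when $\epsilon=0$, and that $\Lambda+\Omega<172.6$ when $\epsilon=1$.

\emph{Case $Z\geq15$.} Here $\Omega\leq66.5$. If $\epsilon=0$, the coefficient of $p$ in $\Lambda$ is negative, because $\frac{1556}{14}<127$. As $s\leq\frac37Z$, we get $\Lambda\leq\frac37\cdot\frac{1362}{14}<41.7$. Thus $\Lambda+\Omega<108.2$. If $\epsilon=1$, then
\begin{equation*}
\Lambda\leq\frac{454}{15}+\frac{77p+98s}Z\leq\frac{454}{15}+\frac{77}5\cdot\frac{5p+7s}Z<77.
\end{equation*}
Thus $\Lambda+\Omega<143.5$.

\emph{Case $Z\leq14$.} Let $k=2g-3$, so that $Z=\ell+k$. Since
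\[
Z(Z-1)-(4k-2)\ell=(\ell-k)(\ell-k+1)\geq0,
\]
we have
\begin{equation}\label{eq:ell}
\frac\ell{Z(Z-1)}\leq\frac1{18}\quad\text{if }g=4,\qquad\frac\ell{Z(Z-1)}\leq\frac1{26}\quad\text{if }g\geq5.
\end{equation}

If $\epsilon=0$, then $\Lambda\leq\frac{1556\,\ell}{Z(Z-1)}$. This gives $\Lambda+\Omega<86.5$ for $g=4$, and $\Lambda+\Omega<59.9+46.7=106.6$ for $g\geq5$.

If $\epsilon=1$, replace $s$ with its upper bound $\ell-p$. The result is an affine function of $p\in[0,\ell]$, so $\Lambda\leq\max(\Lambda_0,\Lambda_1)$ with
\begin{equation*}
\Lambda_0=\frac{454}Z+\frac{1362\,\ell}{Z(Z-1)},\qquad\Lambda_1=\frac{454-127\,\ell}Z+\frac{2853\,\ell}{Z(Z-1)}.
\end{equation*}
We bound $\Lambda_0$ using $Z\geq k$ and \eqref{eq:ell}. For $\ell\geq3$ we bound $\Lambda_1$ using $454-127\ell\leq73$, $Z\geq k+3$ and \eqref{eq:ell}. For $\ell\leq2$ both terms of $\Lambda_1$ decrease with $Z$, and we evaluate them at $Z=\ell+5$ if $g=4$, or at $Z=\ell+7$ if $g\geq5$. This yields the following upper bounds.
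\begin{equation*}
\begin{array}{|c|c|c|c|c|c|}
\hline
&\Lambda_0&\Lambda_1,\ \ell=0&\Lambda_1,\ \ell=1&\Lambda_1,\ \ell=2&\Lambda_1,\ \ell\geq3\\
\hline
g=4&167&91&150&165&168\\
g\geq5&118&65&92&102&118\\
\hline
\end{array}
\end{equation*}
Hence $\Lambda+\Omega\leq168$ for $g=4$, and $\Lambda+\Omega<164.7$ for $g\geq5$.

In all cases the lower bound of Lemma~\ref{lem:estimate} is positive. This proves \eqref{eq:goal} in genus $g$ and completes the induction. As explained at the start of this section, \eqref{eq:nest2} follows from \eqref{eq:goal} and Lemma~\ref{lem:LU}.
\end{proof}

\end{document}
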